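\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Imm{\mathrm{Imm}}
\def\End{\mathrm{End}}
\def\C{\mathbb C}

\begin{document}

\title{$A_2$-web immanants and row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pylyavskyy's theorem that $A_2$-web immanants are totally nonnegative. It consists of applying the binomial theorem to a row operation, and uses no planar networks, path families or dimers. We also give short derivations of the web description of the rank $3$ Temperley-Lieb-Martin algebra and of the expansion of products of three minors in web immanants.
\end{abstract}

\maketitle

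\section{Introduction}

Temperley-Lieb immanants were defined by Rhoades and Skandera \cite{RS}, who showed that they are nonnegative on totally nonnegative matrices. Pylyavskyy \cite{P} replaced Kauffman diagrams by the $A_2$-webs of Kuperberg \cite{K}. He obtained a family of functions, the web immanants, and proved that they have the same property \cite[Theorem 4.2]{P}.

Two proofs are given in \cite{P}. The first quotes a theorem of Stembridge \cite[Theorem 2.1]{Ste}, related to work of Goulden and Jackson \cite{GJ}, which expands a certain element of $\C S_n$ positively in products of sums over parabolic subgroups. The second interprets web immanants on a planar network, and identifies them by means of labelings of webs and standard bitableaux. As noted in \cite[Section 7]{P}, both rest on the realization of a totally nonnegative matrix by a network \cite{Br}. Later Lam \cite{La} and Fraser, Lam and Le \cite{FLL} treated web immanants on Grassmannians through the dimer model.

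Here we prove the theorem directly from the definition. The idea is to prove more: positivity not only for a matrix, but for all matrices formed by listing its rows in order, with repetitions and omissions allowed. The stronger statement is obvious for the identity matrix. By the binomial theorem it survives the addition of a row to an adjacent row, and Gaussian elimination does the rest. The only fact about webs or total positivity that this proof quotes is the uniqueness of the reduction of a web, without which web immanants are not defined.

The new part is this induction, Lemma \ref{lem:row}. The use of parabolic sums comes from \cite{GJ, Ste}, and their evaluation on webs from \cite{P}. The elimination lemma is due to Whitney \cite{W} and Loewner \cite{Lo}; we include a proof. Determinantal inequalities have been followed through row operations by Fallat and Vishwakarma \cite{FV}. Allowing repeated rows amounts to passing from one weight space of a tensor power to all of them, a viewpoint close to that of Kostant \cite{Ko} on immanants and of Cautis, Kamnitzer and Morrison \cite{CKM} on webs.

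Section \ref{sec:web} sets up the web algebra, and Section \ref{sec:imm} completes the proof of the main theorem. The later sections are not needed for it. In Sections \ref{sec:cons} and \ref{sec:min} we recover two further results of \cite{P}, on Temperley-Lieb-Martin algebras and on complementary minors, from one matrix computation together with Schur-Weyl duality and Kuperberg's count of webs. Section \ref{sec:con} records what else the argument gives.

\section{The web algebra} \label{sec:web}

A {\it web} of size $n$ is an oriented planar graph in a rectangle, taken up to isotopy. It has $n$ univalent sources on the left side and $n$ univalent sinks on the right side, both numbered from the top. Every inner vertex is a trivalent source or a trivalent sink, and closed loops are allowed. Let $W_n$ be the complex span of the webs of size $n$, multiplied by concatenation, modulo the following rules:
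\begin{enumerate}
\item a closed loop is erased, with a factor of $3$;
\item a bigon with its two outer edges is replaced by one edge, with a factor of $2$;
\item a square face is replaced by the sum of the two ways to delete it and join its four outer edges in adjacent pairs.
\end{enumerate}
A web is {\it irreducible} if no rule applies to it. The irreducible webs form a basis of $W_n$, see \cite{K} and \cite[Corollary 5.1]{SW}.

Let $W_n^+$ be the cone of nonnegative linear combinations of webs. It is closed under multiplication. Since the rules have positive coefficients, its elements have nonnegative coordinates in the basis of irreducible webs.

Let $E_i$ and $F_i$ be the webs of Figure \ref{fig:webs}, placed on the strands $i,i+1$ and $i,i+1,i+2$ respectively, all other strands being horizontal.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
 si/.style={circle,draw,fill=black,inner sep=1.4pt},
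 so/.style={circle,draw,fill=white,inner sep=1.4pt}]
\begin{scope}
\draw (0,1)--(.45,.6)--(0,.2) (.45,.6)--(1.05,.6) (1.5,1)--(1.05,.6)--(1.5,.2);
\node[si] at (.45,.6) {}; \node[so] at (1.05,.6) {};
\node at (.75,-.5) {$E_i$};
\end{scope}
\begin{scope}[xshift=2.4cm]
\foreach \y in {.1,.6,1.1} {\draw (0,\y)--(.5,.6) (1,.6)--(1.5,\y);}
\node[si] at (.5,.6) {}; \node[so] at (1,.6) {};
\node at (.75,-.5) {$F_i$};
\end{scope}
\begin{scope}[xshift=4.8cm,yshift=.1cm]
\fill[black!12] (.9,.75)--(1.3,.25)--(1.8,.25)--(2.2,.75)--cycle;
\draw (0,1)--(.4,.75)--(0,.5) (.4,.75)--(2.7,.75) (3.1,1)--(2.7,.75)--(3.1,.5);
\draw (.9,.75)--(1.3,.25)--(1.8,.25)--(2.2,.75) (0,0)--(1.3,.25) (1.8,.25)--(3.1,0);
\node[si] at (.4,.75) {}; \node[so] at (.9,.75) {};
\node[si] at (1.3,.25) {}; \node[so] at (1.8,.25) {};
\node[si] at (2.2,.75) {}; \node[so] at (2.7,.75) {};
\node at (1.55,-.6) {$E_iE_{i+1}E_i$};
\end{scope}
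\begin{scope}[xshift=8.8cm]
\foreach \y in {.4,.8,1.2} {\draw (0,\y)--(.4,.8) (2.7,.8)--(3.1,\y);}
\draw (.9,.8)--(2.2,.8);
\draw (.9,.8) to[bend left=55] (2.2,.8);
\draw (.9,.8)--(1.3,.2)--(1.8,.2)--(2.2,.8) (0,0)--(1.3,.2) (1.8,.2)--(3.1,0);
\node[si] at (.4,.8) {}; \node[so] at (.9,.8) {};
\node[si] at (1.3,.2) {}; \node[so] at (1.8,.2) {};
\node[si] at (2.2,.8) {}; \node[so] at (2.7,.8) {};
\node at (1.55,-.5) {$F_iE_{i+2}F_i$};
\end{scope}
\end{tikzpicture}
\caption{Inner sinks are black and inner sources are white.}
\label{fig:webs}
\end{figure}

Clearly $E_i$ and $E_j$ commute if $|i-j|>1$. Moreover,
\begin{equation} \label{eq:rel}
\begin{gathered}
E_i^2=2E_i, \qquad F_iE_{i+2}F_i=4F_i,\\
E_iE_{i+1}E_i-E_i=F_i=E_{i+1}E_iE_{i+1}-E_{i+1}.
\end{gathered}
\end{equation}
The first two identities come from removing one bigon and two successive bigons respectively. The second line comes from resolving the shaded square and its mirror image.

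It follows that $(E_i-1)^2=1$, and that both sides of the braid relation for $E_i-1$ and $E_{i+1}-1$ equal
$$F_i-E_iE_{i+1}-E_{i+1}E_i+E_i+E_{i+1}-1.$$
Thus there is a homomorphism
$$\theta:\C S_n\longrightarrow W_n, \qquad \theta(s_i)=E_i-1.$$
Permutations, like webs, are multiplied from left to right: $(uw)(i)=w(u(i))$. Let $z_{[i,j]}\in\C S_n$ be the sum of all permutations of the interval $[i,j]$. The following is the web form of \cite[Lemma 4.1]{P}.

\begin{lemma} \label{lem:z}
For $j-i=0,1,2$ the element $\theta(z_{[i,j]})$ equals $1,E_i,F_i$ respectively, and for $j-i\ge3$ it is zero. In particular it always lies in $W_n^+$.
\end{lemma}

\begin{proof}
The first two cases are immediate. For the third, apply \eqref{eq:rel} to
$$z:=z_{[i,i+2]}=(1+s_i)(1+s_{i+1})(1+s_i)-(1+s_i).$$
Next, $z^2=6z$. Also $zs_{i+2}z=2(z_{[i,i+3]}-z)$, because the $18$ elements of $S_4\setminus S_3$ form a single double coset of $S_3$. Hence
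$$2\theta(z_{[i,i+3]})=\theta\big(z(1+s_{i+2})z-4z\big)=F_iE_{i+2}F_i-4F_i=0.$$
For larger $j$ the element $z_{[i,j]}$ is a multiple of $z_{[i,i+3]}$.
\end{proof}

\section{Web immanants and total positivity} \label{sec:imm}

For an $n\times n$ matrix $X=(x_{i,j})$ put
$$\Phi(X)=\sum_{w\in S_n}x_{1,w(1)}\cdots x_{n,w(n)}\,\theta(w).$$
The {\it web immanants} are the coordinates of this element:
\begin{equation} \label{eq:imm}
\Phi(X)=\sum_{D \text{ irreducible}}\Imm_D(X)\,D.
\end{equation}
This is the definition of \cite{P}, read in $W_n$ rather than in the isomorphic Temperley-Lieb-Martin algebra. A real matrix is {\it totally nonnegative} if all its minors are nonnegative, and {\it totally positive} if they are all positive.

\begin{theorem} \label{thm:main}
If $X$ is totally nonnegative, then $\Imm_D(X)\ge0$ for every irreducible web $D$.
\end{theorem}

We regard $\Phi$ as a multilinear function of the rows $r_1,\ldots,r_n$ of $X$. Substituting $uw$ for $w$ in the sum gives
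\begin{equation} \label{eq:eqv}
\Phi(r_{u(1)},\ldots,r_{u(n)})=\theta(u)\,\Phi(r_1,\ldots,r_n), \qquad u\in S_n.
\end{equation}
Call $X$ {\it admissible} if
$$\Phi(r_{a_1},\ldots,r_{a_n})\in W_n^+ \quad\text{whenever}\quad 1\le a_1\le\cdots\le a_n\le n.$$
Call a matrix {\it elementary} if left multiplication by it either rescales the rows by positive numbers, or adds one row to an adjacent row. The transpose of an elementary matrix is elementary.

\begin{lemma} \label{lem:row}
Every product of elementary matrices is admissible.
\end{lemma}

\begin{proof}
The identity matrix is admissible: the value of $\Phi$ is $1$ for $a=(1,\ldots,n)$, and any other $a$ produces a zero column. Rescaling rows clearly preserves admissibility.

Now let $X$ be admissible, and replace one of the two rows $r_k,r_{k+1}$ by $r_k+r_{k+1}$. Take a weakly increasing list of rows of the new matrix. We may assume that the new row occurs in it, say $m$ times. Its copies occupy an interval $[i,j]$ of positions. Expanding by multilinearity gives a sum over all words of length $m$ in $r_k$ and $r_{k+1}$. A word with $p$ letters $r_k$ arises from the sorted word under exactly $p!\,(m-p)!$ permutations of $[i,j]$. So by \eqref{eq:eqv}, with exponents denoting repetition,
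\begin{equation} \label{eq:binom}
\Phi\big(\ldots,(r_k+r_{k+1})^m,\ldots\big)
=\theta(z_{[i,j]})\sum_{p=0}^m\frac{\Phi\big(\ldots,r_k^{\,p},r_{k+1}^{\,m-p},\ldots\big)}{p!\,(m-p)!}.
\end{equation}
The rows before the interval have index at most $k$, and those after it have index at least $k+1$. Thus every list on the right is a weakly increasing list of rows of $X$, and the sum lies in $W_n^+$. By Lemma \ref{lem:z}, so does the left side.
\end{proof}

The second lemma is the classical one of Whitney and Loewner \cite{W, Lo}. The proof of its first part is a form of Neville elimination, cf.\ \cite{GP, FZ}. We write $\Delta_{I,J}$ for the minor with row set $I$ and column set $J$.

\begin{lemma} \label{lem:wl}
\begin{enumerate}
\item A totally positive matrix is a product of elementary matrices.
\item A totally nonnegative matrix is a limit of totally positive matrices.
\end{enumerate}
\end{lemma}

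\begin{proof}
(1) We assume only that the {\it initial} minors of $X$ are positive. These are the $\Delta_{I,J}$ for intervals $I,J$ at least one of which contains $1$. We use induction on $n$, the case $n=1$ being trivial.

Rescale the rows and columns so that the first row and the first column consist of ones. Replace each row but the first by its difference with the preceding row, and then do the same with the columns. This gives
$$X=L\begin{pmatrix}1&0\\0&Y\end{pmatrix}L^T,$$
where $L$ is the lower triangular matrix of ones. It forms partial sums of rows, so it is a product of elementary matrices. Index $Y$ by $2,\ldots,n$. Taking the same differences inside a submatrix of $X$ shows that
$$\Delta_{[i,k],[2,l]}(Y)=\Delta_{[i-1,k],[1,l]}(X),$$
and likewise with rows and columns exchanged. So the initial minors of $Y$ are positive, and induction applies.

(2) For $0<t<1$ the matrix $G=(t^{(i-j)^2})$ is totally positive, since its minors are positive multiples of generalized Vandermonde determinants. It tends to the identity as $t\to0$. If $X$ is totally nonnegative of rank $\rho$, then by the Cauchy-Binet formula the minors of $GXG$ of size at most $\rho$ are positive, and the others vanish. If $\rho=n$ we are done. Otherwise add a small $\varepsilon>0$ to the top left entry of $GXG$. The result is totally nonnegative of rank $\rho+1$, and we repeat.
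\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A totally positive matrix $X$ is admissible by Lemmas \ref{lem:wl}(1) and \ref{lem:row}. Taking $a=(1,\ldots,n)$ gives $\Phi(X)\in W_n^+$, so all $\Imm_D(X)$ are nonnegative. The general case follows from Lemma \ref{lem:wl}(2) by continuity.
\end{proof}

\begin{example}
For $n=2$ formula \eqref{eq:binom} reads
$$\Phi(r_1+r_2,r_1+r_2)=E_1\left(\tfrac12\Phi(r_1,r_1)+\Phi(r_1,r_2)+\tfrac12\Phi(r_2,r_2)\right).$$
The two web immanants are $\Imm_1(X)=\det X$ and $\Imm_{E_1}(X)=x_{1,2}x_{2,1}$.
\end{example}

\section{Consistent labelings and TLM algebras} \label{sec:cons}

A {\it consistent labeling} of a web assigns $1$, $2$ or $3$ to each edge and loop, so that the three labels at each inner vertex are distinct. For $a,b\in\{1,2,3\}^n$ let $\kappa(D)_{a,b}$ be the number of consistent labelings of $D$ which read $a$ on the left side and $b$ on the right side. In \cite{P} this number is denoted $|L_{D,g}|$, with $g=(a,b)$.

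Concatenation of webs corresponds to multiplication of the matrices $\kappa(D)$, and $\kappa$ respects the three rules. Indeed, a loop has three labelings. A bigon has two if its outer labels agree, and none otherwise. A square has two if its four outer labels agree, one if they form two different pairs of equal adjacent labels, and none otherwise. In each case this is the number of its resolutions compatible with the outer labels. So $\kappa$ is a homomorphism from $W_n$ to $\End(V^{\otimes n})$, where $V=\C^3$.

\begin{lemma} \label{lem:perm}
The entry $\kappa(\theta(w))_{a,b}$ is zero unless $b_{w(i)}=a_i$ for all $i$. In that case it equals $(-1)^l$, where $l$ is the number of pairs $i<j$ with $w(i)>w(j)$ and $a_i=a_j$.
\end{lemma}

\begin{proof}
If $a_i=a_{i+1}$, then $E_i$ has no labeling with left side $a$. Otherwise it has two, one keeping these labels in place and one exchanging them. Thus $\kappa(E_i-1)$ exchanges $a_i$ and $a_{i+1}$, with a minus sign exactly when they are equal. Now multiply along a reduced word for $w$, in which each inverted pair is exchanged once and no other pair is exchanged.
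\end{proof}

Let $H_n(q)$ be the Hecke algebra with generators $g_i$ satisfying $(g_i+1)(g_i-q)=0$, and let $\zeta_k=\sum_{w\in S_k}g_w$. We take $q$ to be either $1$ or an indeterminate, working over $\C(q^{1/2})$ in the second case. The {\it Temperley-Lieb-Martin algebra} $TLM_n^3$ is the quotient of $H_n(q)$ which retains the shapes with at most three columns. Equivalently, it is the quotient by the ideal $J$ generated by $\zeta_4$, where $J=0$ for $n\le3$.

Define $W_n(q)$ by replacing the factors $2$ and $3$ in the rules with $[2]=q^{1/2}+q^{-1/2}$ and $[3]=q+1+q^{-1}$. The irreducible webs are again a basis \cite{K, SW}. The next statement is \cite[Theorem 2.2]{P}, together with the case $q=1$ of \cite[Theorem 3.3]{P}.

\begin{theorem} \label{thm:iso}
The assignment $g_i\mapsto q^{1/2}E_i-1$ induces an isomorphism $TLM_n^3\to W_n(q)$. The map $\kappa$ is injective.
\end{theorem}

\begin{proof}
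We quote two results. The number $d$ of irreducible webs of size $n$ equals $\dim\End_{SL_3}(V^{\otimes n})$, by \cite[Theorem 6.1]{K}. By Schur-Weyl duality \cite{GW}, the permutation action of $\C S_n$ on $V^{\otimes n}$ has image $\End_{SL_3}(V^{\otimes n})$, and its kernel is generated by the antisymmetrizer of $S_4$ (it is zero for $n\le 3$).

Let $q=1$. Multiply the basis vector of $V^{\otimes n}$ indexed by $a$ by $-1$ if the word $a$ has an odd number of inversions. By Lemma \ref{lem:perm}, this turns $\kappa(\theta(s_i))$ into minus the exchange of two tensor factors. Hence $\kappa\circ\theta$ has rank $d=\dim W_n$ and kernel $J$. Therefore $\theta$ is surjective, $\kappa$ is injective, and $\ker\theta=J$.

Let $q$ be an indeterminate. The relations \eqref{eq:rel} hold with $[2]$ and $[2]^2$ in place of $2$ and $4$. As in Section \ref{sec:web}, they show that $g_i\mapsto q^{1/2}E_i-1$ defines a homomorphism $\theta_q$. The factorizations $\zeta_3=(1+g_2+g_1g_2)(1+g_1)$ and $\zeta_4=(1+g_3+g_2g_3+g_1g_2g_3)\zeta_3$ give
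\begin{align*}
\zeta_3&=(1+g_1)(1+g_2)(1+g_1)-q(1+g_1),\\
(1+q)\zeta_4&=\zeta_3(1+g_3)\zeta_3-q(1+q)^2\zeta_3.
\end{align*}
So $\theta_q(\zeta_3)=q^{3/2}F_1$ and $\theta_q(\zeta_4)=0$. The rank of a matrix of Laurent polynomials in $q^{1/2}$ is at least its rank at $q^{1/2}=1$. Apply this to the matrix of $\theta_q$, and to the elements $g_u\zeta_4g_w$ which span $J$. We get that $\theta_q$ is surjective and that $\dim J\ge n!-d$. Since $J\subseteq\ker\theta_q$, equality follows.
\end{proof}

\section{Complementary minors} \label{sec:min}

Let $I_1,I_2,I_3$ and $J_1,J_2,J_3$ be two partitions of $[1,n]$ into possibly empty sets, with $|I_c|=|J_c|$. Encode them by words $a$ and $b$, so that $a_i=c$ for $i\in I_c$ and $b_j=c$ for $j\in J_c$. The following is \cite[Theorem 5.1]{P}.

\begin{theorem} \label{thm:tri}
With the sum taken over irreducible webs,
$$\Delta_{I_1,J_1}(X)\,\Delta_{I_2,J_2}(X)\,\Delta_{I_3,J_3}(X)=\sum_D\kappa(D)_{a,b}\,\Imm_D(X).$$
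The web immanants are a basis of the span of all such products.
\end{theorem}

\begin{proof}
Apply $\kappa$ to \eqref{eq:imm} and take the $(a,b)$ entry. By Lemma \ref{lem:perm}, the permutations contributing to the left side are those which map each $I_c$ onto $J_c$. Each contributes with the product of the signs of these three bijections. This is the expansion of the product of the three minors.

The entries of $\kappa(\Phi(X))$ are thus products of three complementary minors, or zero. Since $\kappa$ is injective, each coordinate $\Imm_D(X)$ of $\Phi(X)$ is a fixed linear combination of these entries. Since $\theta$ is surjective and the monomials $x_{1,w(1)}\cdots x_{n,w(n)}$ are linearly independent, the $\Imm_D$ are linearly independent.
\end{proof}

\begin{corollary} \label{cor:strict}
If $X$ is totally positive, then $\Imm_D(X)>0$ for every irreducible web $D$.
\end{corollary}

\begin{proof}
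The factorization in Lemma \ref{lem:wl}(1) has the same form for all totally positive matrices of size $n$. Only the positive entries $t_1,\ldots,t_N$ of its diagonal factors depend on $X$. Treating them as variables in the proof of Lemma \ref{lem:row}, we find that $\Imm_D(X)$ is a polynomial in the $t_k$ with nonnegative coefficients. This polynomial is nonzero, because $\Imm_D\ne0$ and the totally positive matrices form a nonempty open set.
\end{proof}

\section{Concluding remarks} \label{sec:con}

Webs enter Lemma \ref{lem:row} only through the fact that $W_n^+$ is a convex cone which contains $1$ and is stable under left multiplication by the $\theta(z_{[i,j]})$. The same proof therefore applies to the Temperley-Lieb immanants of \cite{RS}. It also applies in $\C S_n$ itself. There it places $\sum_w x_{1,w(1)}\cdots x_{n,w(n)}\,w$, for totally positive $X$, in the cone spanned by a fixed finite set of products of the $z_{[i,j]}$. Such a cone is closed, so we recover the theorem of Stembridge quoted in \cite{P}.

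The proof of Lemma \ref{lem:wl}(1) shows that the numbers $t_k$ above are Laurent monomials in the initial minors of $X$. Hence every web immanant is a Laurent polynomial in the initial minors with nonnegative rational coefficients. For Temperley-Lieb immanants this was recently proved by Nguyen \cite{N}, with integer coefficients, using planar networks.

\begin{thebibliography}{CKM}

\bibitem[Br]{Br} F. Brenti, Combinatorics and total positivity, {\it J. Combin. Theory Ser. A} {\bf 71} (1995), 175--218.

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer and S. Morrison, Webs and quantum skew Howe duality, {\it Math. Ann.} {\bf 360} (2014), 351--390.

\bibitem[FV]{FV} S. M. Fallat and P. K. Vishwakarma, Inequalities for totally nonnegative matrices: Gantmacher--Krein, Karlin, and Laplace, arXiv:2305.16485.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Total positivity: tests and parametrizations, {\it Math. Intelligencer} {\bf 22} (2000), 23--33.

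\bibitem[FLL]{FLL} C. Fraser, T. Lam and I. Le, From dimers to webs, arXiv:1705.09424.

\bibitem[GP]{GP} M. Gasca and J. M. Pe\~na, Total positivity and Neville elimination, {\it Linear Algebra Appl.} {\bf 165} (1992), 25--44.

\bibitem[GW]{GW} R. Goodman and N. R. Wallach, {\it Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem[GJ]{GJ} I. P. Goulden and D. M. Jackson, Immanants of combinatorial matrices, {\it J. Algebra} {\bf 148} (1992), 305--324.

\bibitem[Ko]{Ko} B. Kostant, Immanant inequalities and $0$-weight spaces, {\it J. Amer. Math. Soc.} {\bf 8} (1995), 181--186.

\bibitem[K]{K} G. Kuperberg, Spiders for rank $2$ Lie algebras, {\it Comm. Math. Phys.} {\bf 180} (1996), 109--151.

\bibitem[La]{La} T. Lam, Dimers, webs, and positroids, arXiv:1404.3317.

\bibitem[Lo]{Lo} C. Loewner, On totally positive matrices, {\it Math. Z.} {\bf 63} (1955), 338--340.

\bibitem[N]{N} C. Nguyen, Positive Laurent expressions for Temperley--Lieb immanants, arXiv:2612.03018.

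\bibitem[P]{P} P. Pylyavskyy, $A_2$-web immanants, arXiv:0712.2597.

\bibitem[RS]{RS} B. Rhoades and M. Skandera, Temperley-Lieb immanants, {\it Ann. Comb.} {\bf 9} (2005), 451--494.

\bibitem[SW]{SW} A. S. Sikora and B. W. Westbury, Confluence theory for graphs, {\it Algebr. Geom. Topol.} {\bf 7} (2007), 439--478.

\bibitem[Ste]{Ste} J. R. Stembridge, Immanants of totally positive matrices are nonnegative, {\it Bull. London Math. Soc.} {\bf 23} (1991), 422--428.

\bibitem[W]{W} A. M. Whitney, A reduction theorem for totally positive matrices, {\it J. Analyse Math.} {\bf 2} (1952), 88--92.

\end{thebibliography}

\end{document}
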